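\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\mv}{\mathsf m}
\newcommand{\sw}{\mathsf s}
\newcommand{\rc}{\mathsf r}
\newcommand{\tr}{\mathsf t}
\newcommand{\sm}{\mathfrak m}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Cov}{Cov}

\title[The Barma--Dhar power laws]{The Barma--Dhar power laws for deposition-evaporation and pair-flip dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional process in which $k$ equal neighbouring spins, with $q$ possible values, change value together. It includes the deposition-evaporation of trimers and the pair-flip model. For $(k,q)\neq(2,2)$ we prove that, under the uniform product measure, the autocorrelation of a spin is asymptotic to a positive multiple of $t^{-1/4}$, as conjectured for trimers by Barma and Dhar in 1994. The space-time correlation has a Gaussian profile of width $t^{1/4}$. We also prove the laws $t^{-1/2}$ and $t^{-\beta/4}$ that they predicted in other sectors, and we show that one part of their prediction, the independence of the sublattices, is false.
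\end{abstract}

\maketitle

\section{Introduction}

The deposition-evaporation process of trimers was introduced by Barma, Grynberg and Stinchcombe \cite{BGS}. Every site of $\Z$ is empty or occupied. Three consecutive empty sites are filled at rate one, and three consecutive occupied sites are emptied at rate one, whether or not they had been filled together. More generally, let each site carry one of $q$ letters, and replace every stretch $a^k$ of $k$ equal letters by $b^k$ at rate one, for each $b\neq a$. Trimers correspond to $k=3$, $q=2$. The case $k=2$, $q\geq3$ was studied by Hari Menon and Dhar \cite{HD}. It is now known as the pair-flip model \cite{CN} and is a basic example of Hilbert space fragmentation \cite{MM,H}. For $k=q=2$, reversing every other spin gives the symmetric simple exclusion process.

The uniform product measure is reversible, but for $(k,q)\neq(2,2)$ there are infinitely many conservation laws. Dhar and Barma \cite{DB} described them as follows. Erase stretches $a^k$ from a finite configuration for as long as possible. The remaining word, called the irreducible string, does not change in time. The configurations with a given string form a sector.

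In 1994 Barma and Dhar \cite{BD} simulated the stationary autocorrelation of a spin in the trimer model and found that its decay depends on the sector. They conjectured that, when the string has positive density, its letters behave like hard-core random walkers. This led them to predict a decay like $t^{-1/4}$ for a random initial configuration, like $t^{-\beta/4}$ when the string has spectral density $|\alpha|^{\beta-1}$ near zero, and like $t^{-1/2}$ or a stretched exponential when the string is periodic. The same picture was proposed for pair flips in \cite{HD}. We know of no earlier proof of any of these laws for $(k,q)\neq(2,2)$.

Tracer motion also explains the exponent $1/4$ in the $tJ_z$ and XNOR models, see Feldmeier, Witczak-Krempa and Knap \cite{FWK} and Pozsgay \cite{P}. There an exact change of variables leads to simple exclusion, whose tagged particle is well understood \cite{Ar}. No such reduction is known here. For systems whose only conservation law is the number of particles, the exact $t^{-d/2}$ decay was obtained by Janvresse, Landim, Quastel and Yau \cite{JLQY} for zero-range dynamics, and by Gu and Yang \cite{GY} for non-gradient exclusion.

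In this paper we prove the three power laws, with their constants, for all $k$ and $q$. The law $t^{-\beta/4}$ is obtained for $0<\beta<2$ under a uniform integrability condition on the string. Barma and Dhar also predicted that the decay on one sublattice is governed only by the letters of the string on that sublattice. Our formula for the amplitude shows that this is false. We consider only equal deposition and evaporation rates. Where the amplitude of $t^{-1/2}$ vanishes we obtain $o(t^{-1/2})$ and not a stretched exponential, and we do not treat the sector with empty string.

The proof starts from a change of variables, based on the {\L}ukasiewicz coding of trees, which splits a configuration into its string and an independent Bernoulli field of hidden particles. These perform an exclusion process whose rates may vanish, depend on the string and have unbounded range. Each time a hidden particle crosses the origin, the string seen from the origin is shifted by $k$ letters. We prove a Central Limit Theorem for this current, given the string, and a local Boltzmann--Gibbs Principle, which replaces a spin by an average of the string over about $t^{1/4}$ letters.

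For the latter we use the multi-scale argument of Gon\c calves \cite{G}, in the local form due to Gon\c calves and Jara \cite{GJ}. We apply it to the semigroup rather than to time integrals, with a weak Poincar\'e inequality in the sense of \cite{RW} in place of a spectral gap. The Central Limit Theorem follows the non-gradient method of Varadhan and Quastel, see \cite{KL}, for which we have to prove a characterization of closed forms. We pass from the density field to the current as in \cite{RV,JL}.

Section 2 contains the definitions and the results. In Section 3 we construct the hidden particles, and in Section 4 we estimate the cost of exchanging them. The Boltzmann--Gibbs Principle is proved in Section 5. Sections 6 and 7 deal with closed forms and with the current. The decay laws are deduced in Section 8.

\section{Statement of Results}

Fix $k,q\geq2$ and let $\A=\Z/q\Z$, $\A^*=\A\setminus\{0\}$. Intervals of sites are intervals of integers, and $\Lambda_\ell=(-\ell,\ell]$. For $x\in\Z$ and $c\in\A^*$, the \emph{move} $\mv_{x,c}$ adds $c$ to all the letters of $\eta\in\A^\Z$ in the window $(x,x+k]$ if they are equal, and does nothing otherwise. The process $\eta_t$ applies $\mv_{x,c}$ at the times of independent rate one Poisson processes $\mathcal N_{x,c}$. Its semigroup is $P_t$ and its generator is
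\[
Lf=\sum_{x,c}\nabla_{x,c}f,\qquad \nabla_{x,c}f=f\circ\mv_{x,c}-f .
\]
We write $(\tau\eta)(x)=\eta(x+1)$. A word is \emph{irreducible} if it has no $k$ equal consecutive letters. Let $\Sigma$ be the set of irreducible words indexed by $\Z$, and $\theta$ the shift on $\Sigma$.

We now parametrize the configurations with a given string. For $\xi\in\A^\Z$ let $\zeta(x)=1\{\xi(x)\neq0\}$, and say that there is a \emph{particle} at $x$ if $\zeta(x)=1$. Define the height by
\[
h(0)=0,\qquad h(x)-h(x-1)=1-k\zeta(x).
\]
Call $\xi$ \emph{regular} if $h(x)/x$ has a positive limit as $|x|\to\infty$. Then $T_j=\min\{x:h(x)=j\}$ is finite, and we call $(T_{j-1},T_j]$ the $j$th \emph{block}. The restriction of $\xi$ to a block is a \emph{tree}: either the word $0$, or a word $c\,\tr_1\cdots\tr_k$ with $c\in\A^*$ and trees $\tr_1,\dots,\tr_k$. For $a\in\A$ put
\[
W_a(0)=a,\qquad W_a(c\,\tr_1\cdots\tr_k)=b\,W_b(\tr_1)\cdots W_b(\tr_{k-1})\,W_a(\tr_k),\quad b=a+c .
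\]
The word $W_a(\tr)$ has the length of $\tr$, and erasing stretches of $k$ equal letters reduces it to $a$. For $\sigma\in\Sigma$, let $\Xi(\sigma,\xi)$ be the configuration obtained by applying $W_{\sigma(j)}$ to the $j$th block of $\xi$, for every $j$.

Let $\mu$ be a $\theta$-invariant ergodic probability on $\Sigma$, let $0<p<1/k$, and set
\[
v=1-kp,\qquad \chi=p(1-p),\qquad \bar\zeta(x)=\zeta(x)-p .
\]
Let $\pi_p$ be the product measure under which $\xi(x)=0$ with probability $1-p$ and $\xi(x)$ is otherwise uniform on $\A^*$. Denote by $\nu=\nu_{\mu,p}$ the image of $\mu\otimes\pi_p$ under $\Xi$. It describes a string of law $\mu$ and density $v$.

If $(k,q)\neq(2,2)$, let $z\in(0,1)$ solve $(q-1)(z+\dots+z^{k-1})=1$ and put $p_*=(q-1)z^{k-1}/q$. Let $\mu_*$ be the stationary law of the word whose maximal runs have independent lengths, equal to $i\in[1,k-1]$ with probability $(q-1)z^i$, the letter of each run being uniform among those different from the previous one.

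\begin{proposition}\label{p:measure}
The map $\Xi$ is injective. The measure $\nu_{\mu,p}$ is invariant and ergodic under $\tau$. It is invariant under every move, hence reversible. If $(k,q)\neq(2,2)$, then $p_*<1/k$ and $\nu_{\mu_*,p_*}$ is the uniform product measure on $\A^\Z$.
\end{proposition}

We may therefore regard $\sigma$, $\xi$ and $\zeta$ as functions of $\eta$. We write $E$ and $\|\cdot\|$ for the expectation and the $L^2$ norm under $\nu$, and $\EE$ for the expectation of the stationary process. We shall see that a move displaces at most one particle, within its window. Define
\[
\omega^\circ_{x,c}=\sum_y y\,\nabla_{x,c}\zeta(y),\qquad \omega^\varphi_{x,c}=\sum_y\nabla_{x,c}(\varphi\circ\tau^y),
\]
where $\varphi$ is a local function of $\eta$, and
\begin{equation}\label{e:D}
D=\frac1{2\chi}\inf_\varphi\sum_{c\in\A^*}\|\omega^\circ_{0,c}+\omega^\varphi_{0,c}\|^2,\qquad \varsigma^2=2\chi\sqrt{D/\pi}.
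\end{equation}
These constants are finite and, by Proposition \ref{p:closed} below, positive. For a local function $f$ let
\[
C_f(x,t)=\Cov\big(f(\eta_0),f(\tau^x\eta_t)\big),\qquad \Phi(\sigma)=\int f(\Xi(\sigma,\xi))\,\pi_p(d\xi).
\]
Our main result concerns a random initial configuration.

\begin{theorem}\label{t:random}
Let $(k,q)\neq(2,2)$ and let $\nu$ be the uniform product measure. Let $f$ be local, $0\leq r<k$, and $\kappa_r=\sum_{j\in\Z}\Cov_{\mu_*}(\Phi,\Phi\circ\theta^{r+kj})$. If $x_t\equiv r \pmod k$ and $x_t/t^{1/4}\to y\in\mathbb R$, then
\[
\lim_{t\to\infty}t^{1/4}\,C_f(x_t,t)=\frac{\kappa_r}{\sqrt{2\pi}\,\varsigma}\exp\Big(-\frac{v^2y^2}{2k^2\varsigma^2}\Big).
\]
For $f=1\{\eta(0)=a\}$ we have $\kappa_0>0$.
\end{theorem}

For $\psi\in L^2(\mu)$ let $\mathcal M_n\psi=n^{-1}\sum_{j=0}^{n-1}\psi\circ\theta^{kj}$, and let $\sm_\psi$ be the measure on $(-\pi,\pi]$ with $\int e^{ij\alpha}\sm_\psi(d\alpha)=\int\psi\cdot\psi\circ\theta^{kj}\,d\mu$.

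\begin{theorem}\label{t:beta}
Let $\nu=\nu_{\mu,p}$, let $f$ be local and $\psi=\Phi-Ef$. Suppose that $\sm_\psi([-\epsilon,\epsilon])=(B+o(1))\epsilon^\beta$ as $\epsilon\to0$, with $0<\beta<2$ and $B\geq0$, and that the functions $n^\beta(\mathcal M_n\psi)^2$ are uniformly integrable. Then
\[
\lim_{t\to\infty}t^{\beta/4}\,C_f(0,t)=B\,\Gamma(1+\beta/2)\,(\varsigma^2/2)^{-\beta/2}.
\]
\end{theorem}

Now let $\sigma^\circ\in\Sigma$ be periodic, let $\mu$ be uniform on its $\theta$-orbit, and let $\mathcal O$ be its $\theta^k$-orbit. The event $\{\sigma\in\mathcal O\}$ is conserved by the dynamics, and conditioning on it selects a sublattice. Put $\phi(p)=E[f\mid\sigma\in\mathcal O]$.

\begin{theorem}\label{t:periodic}
For every local $f$, under $\nu_{\mu,p}(\,\cdot\mid\sigma\in\mathcal O)$,
\[
\lim_{t\to\infty}t^{1/2}\Cov\big(f(\eta_0),f(\eta_t)\big)=\frac{\chi\,\phi'(p)^2}{\sqrt{4\pi D}} .
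\]
\end{theorem}

\begin{corollary}\label{c:periodic}
Let $f=1\{\eta(0)=a\}$, and let $1/q+e_r$ be the frequency of $a$ among the letters $\sigma^\circ(j)$, $j\equiv r \pmod k$. Then
\[
\phi'(p)=-k e_0-w'(p)\sum_{r=0}^{k-1}e_r,\qquad w(p)=\frac{p(1-kp)}{q-1+(k-q)p}.
\]
If $e_0\neq0$ or $\sum_re_r\neq0$, the limit in Theorem \ref{t:periodic} is positive for all $p$, with at most one exception.
\end{corollary}

For trimers, take $\sigma^\circ$ with period $101101011010$. Its letters on the sublattice of the origin repeat $1100$, so $e_0=0$, while $\sum_re_r\neq0$. The hard-core walker model of \cite{BD} predicts a decay faster than any power on this sublattice. The true decay is of order $t^{-1/2}$, except at one density.

These theorems rest on the next two. Let $J_t$ be the net number of particles that cross from $(-\infty,0]$ to $[1,\infty)$ up to time $t$, and let $\sigma_t$ be the string of $\eta_t$.

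\begin{theorem}\label{t:current}
Under $\nu_{\mu,p}$ we have $\sigma_t=\theta^{kJ_t}\sigma_0$ and $\EE[J_t^2]/\sqrt t\to\varsigma^2$. For every real $\alpha$,
\[
\EE\big[e^{i\alpha J_t/t^{1/4}}\,\big|\,\sigma_0\big]\longrightarrow e^{-\varsigma^2\alpha^2/2}\quad\text{in probability.}
\]
\end{theorem}

Let $\sigma^{[x]}=\theta^{h(x)}\sigma$ be the string seen from $x$. Let $\mathcal H_\ell$ be the $\sigma$-algebra generated by $\sigma^{[-\ell]}$, by $\xi$ outside $\Lambda_\ell$ and by the number of particles in $\Lambda_\ell$. It decreases with $\ell$. Write $E_\ell=E[\,\cdot\mid\mathcal H_\ell]$.

\begin{theorem}[Boltzmann--Gibbs Principle]\label{t:bg}
There is $C=C(k,q,p)$ such that, for every bounded measurable $F$ and $t\geq2^8$,
\[
\|P_tF\|\leq C\sum_{\ell}\frac{\ell}{\sqrt t}\,\|E_\ell F\|+Ct^{-3/8}\|F\|_\infty ,
\]
where $\ell$ runs over the powers of two in $[t^{1/8},t^{1/2}]$.
\end{theorem}

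Below, $C$ is a constant which may change from line to line.

\section{The Hidden Exclusion Process}

We first describe $\Xi$ as a procedure that reads $\xi$ from left to right and keeps a \emph{stack} $S_x$, which is a right-infinite irreducible word. If $a$ is the first letter of $S_{x-1}$, the rule is
\begin{equation}\label{e:rule}
\eta(x)=a+\xi(x),\qquad
S_x=\begin{cases}S_{x-1}\text{ without its first letter},&\xi(x)=0,\\ \eta(x)^{k-1}S_{x-1},&\xi(x)\neq0.\end{cases}
\end{equation}
Write $\red$ for the complete erasure of stretches of $k$ equal letters. The result does not depend on the order of the erasures, being the normal form in the free product of $q$ cyclic groups of order $k$. The rule is a bijection $(\xi(x),S_{x-1})\mapsto(\eta(x),S_x)$. Its inverse is determined by $S_{x-1}=\red(\eta(x)S_x)$, and an erasure takes place exactly when $\xi(x)\neq0$.

\begin{lemma}\label{l:stack}
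Let $\xi$ be regular. Then $\eta=\Xi(\sigma,\xi)$ for some $\sigma\in\Sigma$ if and only if there are stacks satisfying \eqref{e:rule} for all $x$. In that case, for $y\leq T_j$,
\begin{equation}\label{e:read}
\text{removing the first $j-h(y)$ letters of $S_y$ leaves }\sigma(j+1)\sigma(j+2)\cdots,
\end{equation}
and $S_y=\lim_{x\to\infty}\red(\eta(y+1)\cdots\eta(x))$ letter by letter.
\end{lemma}

\begin{proof}
By induction on the tree $\tr$, running \eqref{e:rule} along $\tr$ from a stack $aS$ produces the word $W_a(\tr)$ and ends with the stack $S$. Given stacks, we may thus take for $\sigma(j)$ the first letter of $S_{T_{j-1}}$. Given $\sigma$, we set $S_{T_j}=\sigma(j+1)\sigma(j+2)\cdots$ and run the rule in each block.

For $y\leq T_j$, the restriction of $\xi$ to $(y,T_j]$ is a concatenation of $j-h(y)$ trees. This gives \eqref{e:read}, and shows that $\eta(y+1)\cdots\eta(T_j)$ reduces to the first $j-h(y)$ letters of $S_y$. Appending a letter to a reduced word affects at most its last $k-1$ letters, and $T_{j+1}-T_j=o(j)$. The limit follows.
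\end{proof}

\begin{lemma}\label{l:move}
Let $\eta=\Xi(\sigma,\xi)$ and $\eta'=\mv_{x,c}\eta\neq\eta$. Then $\eta'=\Xi(\sigma',\xi')$, where $\xi'=\xi$ outside $(x,x+k]$ and both $\xi$ and $\xi'$ have exactly one particle in this window. For $y\notin(x,x+k)$, the move changes neither $S_y$ nor $\sigma^{[y]}$.
\end{lemma}

\begin{proof}
Prepending the same letter $k$ times to a stack, and reducing each time, restores the stack and involves exactly one erasure. So we obtain stacks for $\eta'$ by keeping $S_y$ for $y\notin(x,x+k)$ and setting $S'_{y-1}=\red(\eta'(y)S'_y)$ in the window. Now apply Lemma \ref{l:stack}. The assertion on $\sigma^{[y]}$ follows by reading the string, through \eqref{e:read}, from the stacks far to the left.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{p:measure}.}
By Lemma \ref{l:stack}, $\eta$ determines the stacks, hence $\xi$ and $\sigma$. We have $\tau^x\eta=\Xi(\sigma^{[x]},\tau^x\xi)$, and $(\sigma^{[x]},\xi)$ has law $\mu\otimes\pi_p$ because $\mu$ is $\theta$-invariant. So $\nu$ is $\tau$-invariant. In the coordinates $(\sigma^{[x]},\xi)$, the bijection $\mv_{x,c}$ changes only the entries of $\xi$ in the window and preserves their $\pi_p$-weight. So it preserves $\nu$.

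For ergodicity, take bounded functions $F=A(\sigma)B(\xi)$ and $F'=A'(\sigma)B'(\xi)$ with $B,B'$ local. By the spectral theorem for $\theta$,
\[
E[F\cdot F'\circ\tau^n]=\int E\big[B\cdot B'\circ\tau^n\,e^{i\alpha h(n)}\big]\,\mathfrak n(d\alpha),
\]
where $\mathfrak n$ is a complex measure with $\mathfrak n(\{0\})=EA\,EA'$. For large $n$ the integrand is a fixed bounded function of $\alpha$ times $((1-p)e^{i\alpha}+pe^{i(1-k)\alpha})^{n-n_0}$. Its Ces\`aro limit vanishes for $\alpha\neq0$. Hence the Ces\`aro limit of the left side is $EF\,EF'$.

We turn to the last assertion. The convex function $1+(q-1)y^k-qy$ vanishes at $z$ and at $1$. This gives $1-p_*=1/(qz)$, and the negative derivative at $z$ gives $kp_*<1$. Let $\lambda$ be the law of the right-infinite word which starts a run with a uniform letter and then follows the rules defining $\mu_*$. (This is the harmonic measure of a random walk on the free product, compare \cite{MaMa}.) Under $\lambda$, prescribed initial runs of total length $n$, followed by a prescribed new letter, have probability $z^n/q$. The inverse of \eqref{e:rule} therefore sends the product of the uniform law and $\lambda$ to the product of $\lambda$ and the law with weights $z^{-1}/q=1-p_*$ at $0$ and $z^{k-1}/q=p_*/(q-1)$ at each $c\in\A^*$.

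Consequently there is a stationary process $(\eta(x),S_x)$ with $S_{x-1}=\red(\eta(x)S_x)$, in which $\eta$ is uniform and $S_x$ has law $\lambda$ and is independent of $(\eta(y))_{y\leq x}$. By induction from right to left, the associated $\xi$ has law $\pi_{p_*}$ and $S_y$ is independent of $(\xi(x))_{x>y}$. By Lemma \ref{l:stack}, $\eta=\Xi(\sigma,\xi)$. The current letter and its position in its run form an irreducible finite Markov chain under $\lambda$, aperiodic because $(k,q)\neq(2,2)$. Letting $y\to-\infty$ in \eqref{e:read}, we conclude that $\sigma$ has law $\mu_*$ and is independent of $\xi$. \qed

\medskip
We can now follow the particles in time. Fix $t$, and call $y$ a cut point if no clock $\mathcal N_{x,c}$ with $x<y<x+k$ rings before $t$. Almost surely the gaps between cut points near $y$ are $O(\log|y|)$, and finitely many moves occur in each gap. At each move, update $\xi$ in the window and the stacks and heights at the sites of $(x,x+k)$, without renormalizing $h(0)$. The resulting heights $h_t$ and stacks keep their initial values at cut points. Hence $\xi_t$ is regular, and Lemma \ref{l:stack} gives
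\begin{equation}\label{e:shift}
\sigma_t^{[x]}=\theta^{h_t(x)}\sigma_0 .
\end{equation}
The current across the bond $(x,x+1)$ is $J_t(x)=(h_t(x)-h_0(x))/k$, and $J_t=J_t(0)$. This proves the first assertion of Theorem \ref{t:current}.

\section{Exchange Estimates}

The aim of this section is to express exchanges of the entries of $\xi$ through moves, and to deduce a weak Poincar\'e inequality for $E_\ell$.

A tree is the depth-first code of a $k$-ary tree whose internal vertices have colours in $\A^*$. Its \emph{size} is the number of internal vertices. To \emph{grow} it is to replace an entry $0$ by $c\,0^k$. We use the following theorem of Luczak and Winkler \cite[Theorem 4.1]{LW}: uniform uncoloured $k$-ary trees of sizes $m$ and $m+1$ can be coupled so that the second is grown from the first. A forest is a finite sequence of trees. Two forests are \emph{adjacent} if both can be grown in one step from the same forest. Let $\mathcal D(u)$ be the sum of $(u(\mathsf f)-u(\mathsf f'))^2$ over adjacent pairs.

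\begin{lemma}\label{l:forest}
Let $2\leq n\leq k$, and let $u$ be a function with mean $\bar u$ on the set $\mathbb F$ of forests with $n$ trees and total size $m$. Then
$\sum_{\mathsf f\in\mathbb F}(u(\mathsf f)-\bar u)^2\leq C(m+1)^{6k}\,\mathcal D(u)$.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the best constant for all $n\in[2,k]$ and all sizes up to $m$, so that $\Gamma_0=0$. The \emph{type} of a forest records the sizes of its trees and the root colours of those of positive size. A given type is a product of sets of forests with $k$ trees and size less than $m$. By tensorization, the sum of squares within types is at most $\Gamma_{m-1}\mathcal D(u)$.

There are $(q-1)^m\frac1{km+1}\binom{km+1}m\asymp K^m(m+1)^{-3/2}$ trees of size $m$, for some $K$, and at most $C(m+1)^k$ types. So every type $\mathsf a$ satisfies $|\mathbb F|/|\mathsf a|\leq C(m+1)^{5k/2}$. Call two types neighbours if they arise from the same type of size $m-1$ by increasing one size, choosing a root colour if that size was zero. Since $n\geq2$, any tree can be emptied and refilled, so this graph is connected.

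For neighbours $\mathsf a,\mathsf a'$, take a uniform forest of the smaller type and grow it in the two ways by the Luczak--Winkler coupling, giving a uniform colour to a new vertex which is not a root. We obtain adjacent forests, uniform on $\mathsf a$ and on $\mathsf a'$. Hence the means of $u$ satisfy $(\bar u_{\mathsf a}-\bar u_{\mathsf a'})^2\leq\mathcal D(u)/|\mathsf a|$. Summing along paths of types, the sum of squares between types is at most $C(m+1)^{5k}\mathcal D(u)$. Thus $\Gamma_m\leq\Gamma_{m-1}+C(m+1)^{5k}$.
\end{proof}

A \emph{form} is a family $\omega=(\omega_{x,c})$ of functions in $L^2(\nu)$. It is \emph{closed} if, for almost every $\eta$, its sum along every closed path of moves from $\eta$ vanishes. Then the sum $\omega(\eta\to\eta')$ along a path depends only on its ends, and for a map $g$ we write $\omega(g)(\eta)=\omega(\eta\to g\eta)$. Gradients $\nabla u$ are closed. Put
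\[
|\omega|_x^2=\frac12\sum_c\|\omega_{x,c}\|^2,\qquad \cE(u)=\sum_x|\nabla u|_x^2 .
\]
Local functions are a core for $L$ in $L^2(\nu)$, see \cite{Li}, so the Dirichlet form is given on its domain by $\cE$.

An \emph{elementary map} at $x$ acts on $(\xi(x),\xi(x+1))$ by a fixed permutation of $\A^2$ preserving the number of particles, and keeps $\sigma^{[x-1]}$ and the other entries. It preserves $\nu$. We shall use the swap $\sw_x$ of the two entries, and the recolourings $\rc_x$, which apply to $\xi(x)$ a permutation of $\A$ fixing $0$. Let $I_x$ be the union of the block containing $x$ and the next one, and let $\rho_x=|I_x|$. Let $\bar\rho_x\geq\rho_x$ be the greatest length of an interval $(y,y']\ni x$ with $h(y')-h(y)\leq2k+2$. Since $v>0$, Hoeffding's inequality shows that $\bar\rho_x$ has exponential tails. Set $d=6k+9$.

\begin{lemma}\label{l:exchange}
If $g$ is an elementary map at $x$, then $g\eta$ can be reached from $\eta$ by moves inside $I_x$. For every closed form $\omega$,
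\[
\big(E|\omega(g)|\big)^2\leq C\,E\big[\rho_x^{-d}\,\omega(g)^2\big]\leq C\sum_y(1+|y-x|)^{-4}|\omega|_y^2 .
\]
\end{lemma}

\begin{proof}
Let $x$ lie in the $j$th block. Up to normalization, $g$ changes only the height at $x$, which is at most $j$ before and after. So $g$ does not change $I_x$.

Fix an interval $I=(y,y+n]$. Freeze $\sigma^{[y]}$ and the entries of $\xi$ outside $I$, in such a way that a block ends at $y$. All fillings of $I$ with $(n-2)/k$ particles have the same conditional probability. Moves inside $I$ preserve this set of fillings, by Lemma \ref{l:move}. The interval $I$ is a union of two blocks exactly when the filling is a forest of two trees.

Growing a tree replaces one letter $a$ of its image by $b^ka$ and changes nothing else. So the configurations of two adjacent forests are obtained from one word $\mathsf w$ by inserting a stretch of $k$ equal letters in two ways. Such a stretch can be carried across a letter $a$ by the move $b^ka\to a^ka=aa^k$. This joins the two configurations by at most $n$ moves inside $I$. A configuration and a window determine $\mathsf w$, so each move is used by at most $(qn)^2$ pairs. The adjacency graph is connected by Lemma \ref{l:forest}, which proves the first assertion.

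Let $u$ be a primitive of $\omega$ on the forests. By Schwarz inequality, $\mathcal D(u)$ is at most $Cn^3$ times the sum of $\omega^2$ over all fillings and all moves inside $I$. Since $g$ is injective, Lemma \ref{l:forest} yields
\[
E\big[1\{I_x=I\}\,\omega(g)^2\big]\leq Cn^{6k+3}\sum_{|y'-x|\leq n}|\omega|_{y'}^2 .
\]
Multiply by $n^{-d}$ and sum over the intervals containing $x$, of which $n$ have length $n$. This is the second inequality. The first is Schwarz inequality.
\end{proof}

For $x<y$, the exchange $\sw_{x,y}$ of $\xi(x)$ and $\xi(y)$ is the product $\sw_x\cdots\sw_{y-2}\sw_{y-1}\sw_{y-2}\cdots\sw_x$. Let $z_i$ be the site of the $i$th swap, and $g_i$ the product of the preceding swaps.

\begin{lemma}\label{l:poincare}
There are events $\mathcal G_\ell$ such that, for closed $\omega$ and $x<y$ in $\Lambda_\ell$,
\begin{equation}\label{e:long}
1_{\mathcal G_\ell}\,\omega(\sw_{x,y})^2\leq C\ell\sum_i\big[\rho_{z_i}^{-d}\omega(\sw_{z_i})^2\big]\circ g_i ,
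\end{equation}
and $\rho_x^d\leq C\ell$ on $\mathcal G_\ell$ for all $x\in\Lambda_\ell$. For every $A>0$ and every bounded $u$,
\begin{align}
\|u-E_\ell u\|^2&\leq\frac C\ell\sum_{x<y}E\big[1_{\mathcal G_\ell}(u\circ\sw_{x,y}-u)^2\big]\notag\\
&\qquad+C\sum_{x,\rc_x}E\big[1_{\mathcal G_\ell}(u\circ\rc_x-u)^2\big]+C_A\ell^{-A}\|u\|_\infty^2\label{e:bl}\\
&\leq C\ell^2\cE(u)+C_A\ell^{-A}\|u\|_\infty^2,\label{e:wp}
\end{align}
where the sites run over $\Lambda_\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal G_\ell=\{\sum_{z\in\Lambda_\ell}\bar\rho_z^{\,d}\leq2\ell(1+E\bar\rho_0^{\,d})\}$ and $R=\lceil\ell^{1/(2d+2)}\rceil$. Restrict the definition of $\bar\rho_z$ to intervals of length at most $R$. This changes the sum with probability at most $C\ell e^{-R/C}$. The new variables are bounded by $R$, and are independent along each residue class modulo $2R$. Hoeffding's inequality in each class gives $\nu(\mathcal G_\ell^c)\leq C\ell e^{-R/C}$, which decays faster than any power of $\ell$.

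Measured from $-\ell$, the heights of $g_i\eta$ and of $\eta$ differ by at most $k$. Hence $\rho_z\circ g_i\leq\bar\rho_z$. Each site occurs at most twice among the $z_i$, so Schwarz inequality applied to $\omega(\sw_{x,y})=\sum_i\omega(\sw_{z_i})\circ g_i$ gives \eqref{e:long}.

Given $\mathcal H_\ell$, the particles occupy a uniform subset of $\Lambda_\ell$ of given cardinality and have independent uniform colours. For a function of such a subset, the variance is at most $(4\ell)^{-1}$ times the sum over $x<y$ of its mean squared change under the exchange of $x$ and $y$. This is the spectral gap of the Bernoulli--Laplace model \cite{DS}. Apply it to the average of $u$ over the colours, and apply the Efron--Stein inequality to the colours. Bounding $u$ by $\|u\|_\infty$ outside $\mathcal G_\ell$ gives \eqref{e:bl}. Then \eqref{e:wp} follows from \eqref{e:long} and Lemma \ref{l:exchange} with $\omega=\nabla u$, since the $g_i$ preserve $\nu$.
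\end{proof}

\section{Boltzmann--Gibbs Principle}

\noindent\textbf{Proof of Theorem \ref{t:bg}.}
Let $Q=\|P_tF\|$ and $u=P_{2t}F$. Then $Q^2=E[Fu]$, $\|u\|\leq Q$, $\|u\|_\infty\leq\|F\|_\infty$ and, by the spectral theorem, $\cE(u)\leq Q^2/t$. Let $\ell_0<\dots<\ell_n$ be the scales in the statement. For each of them \eqref{e:wp} gives
\[
\|u-E_\ell u\|\leq C\ell\,t^{-1/2}Q+Ct^{-2}\|F\|_\infty .
\]
As the $\mathcal H_\ell$ decrease,
\[
E[Fu]=E\big[F(u-E_{\ell_0}u)\big]+\sum_{i<n}E\big[(E_{\ell_i}F)(u-E_{\ell_{i+1}}u)\big]+E\big[(E_{\ell_n}F)\,u\big].
\]
Since $\ell_0\leq2t^{1/8}$, $\ell_{i+1}=2\ell_i$ and $\ell_n\geq\sqrt t/2$, we obtain
\[
Q^2\leq CQ\Big(t^{-3/8}\|F\|+\sum_i\frac{\ell_i}{\sqrt t}\|E_{\ell_i}F\|\Big)+Ct^{-1}\|F\|_\infty^2 .
\]
Solving for $Q$ proves the theorem. \qed

\medskip
To use it we need an equivalence of ensembles. The string seen from the origin is not fixed by $\mathcal H_\ell$: it moves by about $\sqrt\ell$ letters when the particles are rearranged.

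\begin{lemma}\label{l:ensembles}
Let $\psi$ be a bounded function of $\sigma$, and let $f$ be local.
\begin{enumerate}
\item[(a)] If $\vartheta\in\{1,\bar\zeta(0),\bar\zeta(1)\}$, then $\|E_\ell[\psi\vartheta]\|^2\leq\int e^{-(\ell-1)\alpha^2/C}\,\sm_\psi(d\alpha)$.
\item[(b)] There are bounded functions $\Phi_\pm$ of $\sigma$, with $\Phi_-+\Phi_+=\partial_p\Phi$, such that
\[
\|E_\ell[f-\Phi]\|\leq C\ell^{-1/2},\qquad \big\|E_\ell\big[f-\Phi-\Phi_-\bar\zeta(0)-\Phi_+\bar\zeta(1)\big]\big\|\leq C\ell^{-1}.
\]
\item[(c)] $\Phi=\sum_{R\geq1}\Phi^R$, where $\Phi^R$ depends only on $\sigma(j)$, $|j|\leq CR$, and $|\Phi^R|\leq Ce^{-R/C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_-$ and $n_+$ be the numbers of particles in $(-\ell,0]$ and $(0,\ell]$. Then $\sigma=\theta^{\ell-kn_-}\sigma^{[-\ell]}$. Enlarging $\mathcal H_\ell$ can only increase the norms to be estimated.

(a) Condition also on $\zeta(0)$, $\zeta(1)$ and the sums $\zeta(-x)+\zeta(x+1)$, $1\leq x<\ell$. The number $n$ of these sums equal to one is binomial with parameters $(\ell-1,2\chi)$. Conditionally, $n_-$ is a constant plus a binomial $(n,1/2)$ variable. Since $\sigma^{[-\ell]}$ has law $\mu$ and is independent of $\xi$, the squared norm is at most
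\[
E\int\cos^{2n}(\alpha/2)\,\sm_\psi(d\alpha)=\int\big(1-2\chi\sin^2(\alpha/2)\big)^{\ell-1}\sm_\psi(d\alpha).
\]

(b) and (c). Let $f$ depend on the sites of $\Lambda_{R_0}$. Let $f_R$ be the value of $f$ when $\xi$ is replaced by $0$ outside $\Lambda_R$, with $\sigma$ unchanged. By \eqref{e:rule}, $\eta(x)$ is determined by $\sigma$, by the index of the block of $x$ and by the entries of that block up to $x$. So for $R>R_0$ we have $f_R=f$ whenever $\max_{y\leq-R}h(y)<h(-R_0)$. Put $g_1=f_1$ and $g_R=f_R-f_{R-1}$. Then $f=\sum_Rg_R$ and $\|g_R\|_{L^2(\pi_p)}\leq Ce^{-R/C}$, uniformly in $\sigma$ and locally uniformly in $p$. Taking $\Phi^R=\int g_R\,d\pi_p$ proves (c). Define
\[
\Phi^R_-=\chi^{-1}\sum_{-R<x\leq0}\int g_R\,\bar\zeta(x)\,d\pi_p,\qquad \Phi^R_+=\chi^{-1}\sum_{0<x\leq R}\int g_R\,\bar\zeta(x)\,d\pi_p,
\]
and $\Phi_\pm=\sum_R\Phi^R_\pm$. Termwise differentiation gives $\Phi_-+\Phi_+=\partial_p\Phi$.

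Now condition on $\sigma$, on $n_\pm$ and on $\xi$ outside $\Lambda_\ell$. Take a function of $\xi$ in $\Lambda_R$, with $R\leq\ell$. Average it over the colours, and expand the result in the orthogonal basis $\prod_{x\in A}\bar\zeta(x)$. The conditional expectation symmetrizes over each half of $\Lambda_\ell$. Consider the component formed by the sets $A$ with $i$ sites in the left half and $j$ in the right half. By Schwarz inequality its squared norm is multiplied by at most
\[
\binom Ri\binom Rj\Big/\binom\ell i\binom\ell j\leq(R/\ell)^{i+j},
\]
and different components remain orthogonal. For $g_R-\Phi^R$ the component with $i+j=0$ vanishes. For $g_R-\Phi^R-\Phi^R_-\bar\zeta(0)-\Phi^R_+\bar\zeta(1)$ the components with $i+j\leq1$ vanish after symmetrization. So the norms of these functions are multiplied by at most $(R/\ell)^{1/2}$ and $R/\ell$, bounds which are trivial for $R>\ell$. Summing over $R$ gives (b).
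\end{proof}

\section{Closed Forms}

A form is \emph{stationary} if $\omega_{x,c}=\omega_{0,c}\circ\tau^x$. Stationary closed forms make up a Hilbert space with norm $|\omega|_0$, which contains $\omega^\circ$ and the \emph{exact} forms $\omega^\varphi$. For any closed form put
\[
\gamma(\omega)=\chi^{-1}E[\zeta(0)\,\omega(\sw_0)] .
\]
By Lemma \ref{l:exchange},
\begin{equation}\label{e:gamma}
\gamma(\omega)^2\leq C\sum_y(1+|y|)^{-4}|\omega|_y^2 .
\end{equation}
In this section we prove the following bound.

\begin{proposition}\label{p:closed}
We have $D>0$, and $|\omega|_0^2\geq\chi D\,\gamma(\omega)^2$ for every stationary closed form $\omega$.
\end{proposition}

We need two lemmas. The first is a cutoff by averaged conditional expectations, of the kind used in \cite{GGM,FGW}. Let $A_s$ be the conditional expectation given $(\eta(x))_{x\in\Lambda_s}$.

\begin{lemma}\label{l:cutoff}
Let $u\in L^2(\nu)$, $n\geq k$ and $\varphi=n^{-1}\sum_{n<s\leq2n}A_su$. Then
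\[
\nabla_{x,c}\varphi=\frac1n\sum_{\substack{n<s\leq2n\\(x,x+k]\subset\Lambda_s}}A_s\nabla_{x,c}u+R_{x,c},\qquad\sum_{x,c}\|R_{x,c}\|^2\leq\frac C{n^2}\|u\|^2,
\]
and $R_{x,c}=0$ for $|x|>3n$. In particular, if $\cE(u)<\infty$, then $u$ belongs to the domain of the Dirichlet form.
\end{lemma}

\begin{proof}
If the window lies in $\Lambda_s$, the move commutes with $A_s$, because it preserves $\nu$. If the window is disjoint from $\Lambda_s$, then $\nabla_{x,c}A_su=0$. In the remaining case it is disjoint from $\Lambda_{s-k}$, so $\nabla_{x,c}A_su=\nabla_{x,c}(A_s-A_{s-k})u$. This case occurs for at most $k$ values of $s$ for each $x$, and for at most $2k$ values of $x$ for each $s$. By orthogonality of martingale increments, $\sum_s\|(A_s-A_{s-k})u\|^2\leq k\|u\|^2$, which gives the estimate. If $\cE(u)<\infty$, the local functions $\varphi$ converge to $u$ in $L^2(\nu)$ with bounded energy, and the last assertion follows.
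\end{proof}

\begin{lemma}\label{l:sublinear}
If $\omega$ is stationary and closed and $\gamma(\omega)=0$, then $E|\omega(\sw_{0,n})|=o(n)$.
\end{lemma}

\begin{proof}
The map $\mathsf k_n=\sw_{n-1}\cdots\sw_0$ carries the entry at $0$ to $n$. With $\Theta=\tau\sw_0$ we have $\tau^i\mathsf k_i=\Theta^i$, and so
\[
\omega(\mathsf k_n)=\sum_{i=0}^{n-1}\omega(\sw_0)\circ\Theta^i .
\]
The map $\Theta$ preserves $\nu$ and $\xi(0)$. On $\{\xi(0)=a\}$, use as coordinates $\sigma^{[-1]}$ and the sequence $\xi$ with its entry at $0$ deleted. Then $\Theta$ shifts this sequence and applies $\theta^{1-k\zeta(1)}$ to the string. It is therefore isomorphic to $\tau$, and ergodic. Hence $\omega(\mathsf k_n)/n\to m(\xi(0))$ in $L^1$, where $m(a)=E[\omega(\sw_0)\mid\xi(0)=a]$.

For a recolouring we have $\rc_n\mathsf k_n=\mathsf k_n\rc_0$, so
\[
\omega(\mathsf k_n)\circ\rc_0-\omega(\mathsf k_n)=\omega(\rc_n)\circ\mathsf k_n-\omega(\rc_0).
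\]
The right side is bounded in $L^1$. Thus $m$ is constant on $\A^*$, and $\gamma(\omega)=0$ makes this constant zero. Since $\omega(\sw_0)\circ\sw_0=-\omega(\sw_0)$, we have $E\omega(\sw_0)=0$, and so $m(0)=0$ as well. Finally $\mathsf k_n=\mathsf k_{n-1}\sw_{0,n}$ gives $\omega(\sw_{0,n})=\omega(\mathsf k_n)-\omega(\mathsf k_{n-1})\circ\sw_{0,n}$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{p:closed}.}
Since $\omega^\circ(\sw_0)=\zeta(0)-\zeta(1)$, we have $\gamma(\omega^\circ)=1$. The map $\sw_0$ changes $\eta$ only in $I_0$. So dominated convergence and the orthogonality of the $\bar\zeta(x)$ give
\[
\chi\gamma(\omega^\varphi)=\lim_{R\to\infty}\sum_{|y|\leq R}E\big[(\zeta(1)-\zeta(0))\,\varphi\circ\tau^y\big]=\lim_{R\to\infty}E\big[(\zeta(R+1)-\zeta(-R))\varphi\big]=0 .
\]
With \eqref{e:gamma} and \eqref{e:D} this shows that $D>0$. It now suffices to prove that a stationary closed $\omega$ with $\gamma(\omega)=0$ is a limit of exact forms, and to apply this to $\omega-\gamma(\omega)\omega^\circ$.

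The swaps and recolourings inside $\Lambda_\ell$ generate a finite group, whose orbits are the atoms of $\mathcal H_\ell$. Let $\Psi$ be the average of $-\omega(g)$ over this group. Then $\Psi(\eta')-\Psi(\eta)=\omega(\eta\to\eta')$ within each orbit. Every $g$ is a product of at most $C\ell^2$ generators, so $E|\Psi|\leq C\ell^2$. Let $\tilde\Psi$ be the truncation of $\Psi$ at $\pm\ell^3$, and let $u_\ell=\tilde\Psi-E_\ell\tilde\Psi$. Moves inside $\Lambda_\ell$ preserve the orbits and $\nu(|\Psi|>\ell^3)\leq C/\ell$. By stationarity,
\begin{equation}\label{e:grad}
\max\big\{\|\nabla_{x,c}u_\ell-\omega_{x,c}\|:(x,x+k]\subset\Lambda_\ell,\ c\in\A^*\big\}\longrightarrow0 .
\end{equation}

We claim that $\|u_\ell\|^2=o(\ell^3)$. Apply \eqref{e:bl} to $\tilde\Psi$, whose increments are dominated by those of $\Psi$. The last term is negligible, and the recolourings contribute $O(\ell^2)$. For $x<y$ in $\Lambda_\ell$ let $Z_{x,y}=1_{\mathcal G_\ell}\omega(\sw_{x,y})^2/\ell^2$. By \eqref{e:long}, $Z_{x,y}$ is at most $C/\ell$ times a sum of at most $4\ell$ variables, all with the law of the integrable function $\rho_0^{-d}\omega(\sw_0)^2$. So the $Z_{x,y}$ form a uniformly integrable family. By Lemma \ref{l:sublinear} they tend to zero in probability, uniformly in $x,y$. Hence $\max_{x,y}EZ_{x,y}\to0$, which proves the claim.

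Let $\varphi$ be the function of Lemma \ref{l:cutoff} for $u=u_{2n}$. We have $\omega^\varphi_{0,c}=\sum_x(\nabla_{x,c}\varphi)\circ\tau^{-x}$. The remainders contribute at most $C\sqrt n\,\|u_{2n}\|/n=o(n)$ in norm. By \eqref{e:grad}, the other terms add up, within $o(n)$, to
\[
\frac1n\sum_{n<s\leq2n}\ \sum_{x:(x,x+k]\subset\Lambda_s}E\big[\omega_{0,c}\,\big|\,\eta(y),\,y\in\Lambda_s-x\big].
\]
By martingale convergence this is $3n\,\omega_{0,c}+o(n)$ in $L^2(\nu)$. Thus $\omega^{\varphi/(3n)}\to\omega$. \qed

\section{Central Limit Theorem for the Current}

For real $N\geq1$ define the density fluctuation field of the hidden particles by
\[
Y^N(G)=N^{-1/2}\sum_xG(x/N)\,\bar\zeta(x),
\]
and let $Y^N_t(G)$ be its value at time $tN^2$. Write $\|G\|_2$ and $\langle G,H\rangle$ for the norm and the product of $L^2(\mathbb R)$. Let $\omega^*$ be the component of $\omega^\circ$ orthogonal to the exact forms, so that $|\omega^*|_0^2=\chi D$. We start with the resolvent.

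\begin{lemma}\label{l:resolvent}
Let $G$ be a Schwartz function and $u_N=(1-N^2L)^{-1}Y^N(G-DG'')$. As $N\to\infty$,
\[
\|u_N-Y^N(G)\|\to0,\qquad N^2\sum_{x,c}\big\|\nabla_{x,c}u_N-N^{-3/2}G'(x/N)\,\omega^*_{x,c}\big\|^2\to0 .
\]
\end{lemma}

\begin{proof}
Let $Q_N(u)=2E[u\,Y^N(G-DG'')]-\|u\|^2-N^2\cE(u)$. For $u$ in the domain of the Dirichlet form,
\begin{equation}\label{e:Q}
Q_N(u_N)-Q_N(u)=\|u-u_N\|^2+N^2\cE(u-u_N).
\end{equation}
Since $Q_N(u_N)\geq0$, both $\|u_N\|$ and $N^2\cE(u_N)$ are bounded. We first show that
\begin{equation}\label{e:upper}
\limsup_{N\to\infty}Q_N(u_N)\leq\chi\|G\|_2^2+\chi D\|G'\|_2^2 .
\end{equation}
Let $U_N=\sqrt N\sum_yG'(y/N)\,u_N\circ\tau^{-y}$ and $\omega^N=\nabla U_N$. Then
\[
\omega^N_{x,c}\circ\tau^{-x}=\sqrt N\sum_yG'\Big(\frac{y-x}N\Big)(\nabla_{y,c}u_N)\circ\tau^{-y}.
\]
By Schwarz inequality, $|\omega^N|_x\leq(\|G'\|_2+o(1))N\cE(u_N)^{1/2}$ uniformly in $x$, and $\omega^N_{x,c}\circ\tau^{-x}-\omega^N_{0,c}\to0$ in $L^2(\nu)$ for each $x$. Take any subsequence along which $N\cE(u_N)^{1/2}\to e$ and $\omega^N$ converges weakly for the Hilbert norm in \eqref{e:gamma}. The limit $\omega$ is stationary and $|\omega|_0\leq e\|G'\|_2$. It is closed, since closedness is a countable family of continuous linear constraints. A summation by parts gives
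\[
\chi\gamma(\omega^N)=E[(\zeta(1)-\zeta(0))U_N]=-E[u_NY^N(G'')]+o(1).
\]
By \eqref{e:gamma} and Proposition \ref{p:closed}, along this subsequence
\[
\lim\big(-2D\,E[u_NY^N(G'')]-N^2\cE(u_N)\big)\leq2\sqrt{\chi D}\,\|G'\|_2\,e-e^2\leq\chi D\|G'\|_2^2 .
\]
The other terms of $Q_N(u_N)$ add up to at most $\|Y^N(G)\|^2\to\chi\|G\|_2^2$. This proves \eqref{e:upper}.

For local $\varphi$ take $\tilde u_N=Y^N(G)+N^{-3/2}\sum_yG'(y/N)\varphi\circ\tau^y$. Then $\|\tilde u_N-Y^N(G)\|\to0$, and Taylor's formula gives
\[
N^2\sum_{x,c}\big\|\nabla_{x,c}\tilde u_N-N^{-3/2}G'(x/N)(\omega^\circ+\omega^\varphi)_{x,c}\big\|^2\to0 .
\]
In particular $\tilde u_N$ is in the domain, by Lemma \ref{l:cutoff}, and
\[
Q_N(\tilde u_N)\to\chi\|G\|_2^2+\big(2\chi D-|\omega^\circ+\omega^\varphi|_0^2\big)\|G'\|_2^2 .
\]
Insert this and \eqref{e:upper} in \eqref{e:Q}, and let $\omega^\circ+\omega^\varphi$ tend to $\omega^*$.
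\end{proof}

\begin{proposition}\label{p:field}
Let $G$ be a Schwartz function and $V=\chi(\|G\|_2^2-\|e^{D\Delta}G\|_2^2)$. Then
\[
Y^N_1(G)=Y^N_0(e^{D\Delta}G)+M^N+o(1)\quad\text{in }L^2,
\]
where $\EE[M^N\mid\eta_0]=0$, $\EE[(M^N)^2]\to V$, and $\EE[e^{i\alpha M^N}\mid\eta_0]\to e^{-V\alpha^2/2}$ in probability for every $\alpha$.
\end{proposition}

\begin{proof}
Consider the martingale
\[
M^N_t(G)=N^{-3/2}\sum_{x,c}G'(x/N)\int_0^{tN^2}\omega^*_{x,c}(\eta_{s-})\,\big(d\mathcal N_{x,c}(s)-ds\big).
\]
Dynkin's formula extends from local functions to $u_N$, and $N^2Lu_N=u_N-Y^N(G-DG'')$. So Lemma \ref{l:resolvent} gives, in $L^2$,
\begin{equation}\label{e:dynkin}
Y^N_t(G)=Y^N_0(G)+D\int_0^tY^N_s(G'')\,ds+M^N_t(G)+o(1),
\end{equation}
uniformly in $t\leq1$. In particular, for $s,t\leq1$, the $L^2$ norm of $Y^N_t(G)-Y^N_s(G)$ is at most $C(\|G'\|_2+\|G''\|_2)|t-s|^{1/2}+o(1)$.

Let $G_t=e^{D(1-t)\Delta}G$ and $t_j=j/n$. Apply \eqref{e:dynkin} to $G_{t_j}$ on $[t_j,t_{j+1}]$, use $\partial_tG_t=-DG''_t$, and apply the last bound to $G''_{t_j}$. Summing over $j$,
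\[
Y^N_1(G)-Y^N_0(G_0)=\sum_{j<n}\big(M^N_{t_{j+1}}(G_{t_j})-M^N_{t_j}(G_{t_j})\big)+O(n^{-1/2})+o(1).
\]
By the ergodicity of $\tau$ and stationarity in time, the predictable bracket of $M^N_t(H)$ converges in $L^1$ to $2\chi D\|H'\|_2^2\,t$. The Lindeberg condition holds in $L^1$ because $\omega^*_{0,c}\in L^2(\nu)$. Every subsequence has a further subsequence along which both properties hold conditionally on $\eta_0$, almost surely. By the martingale Central Limit Theorem \cite[Chap. VIII]{JS}, the conditional law of the sum converges in probability to the centered Gaussian law of variance $2\chi Dn^{-1}\sum_j\|G'_{t_j}\|_2^2$. This variance tends to $V$. It remains to let $n\to\infty$ slowly with $N$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:current}.}
The field $Y^N_0$ is a sum of independent variables and is independent of $\sigma_0$. By Proposition \ref{p:field}, given $\sigma_0$, the increment $Y^N_1(G)-Y^N_0(G)$ is asymptotically Gaussian, in the sense of the theorem, with variance
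\[
\chi\|e^{D\Delta}G-G\|_2^2+V=2\chi\langle G,G-e^{D\Delta}G\rangle=\chi\,\mathbf E\|G(\cdot+Z)-G\|_2^2 .
\]
Here $Z$ is a centered Gaussian variable of variance $2D$. The second moment converges as well. By approximation in $L^2(\mathbb R)$ and stationarity, the same holds for $H_n(u)=(1-u/n)^+1\{u>0\}$. As $n\to\infty$, the corresponding variance tends to $\chi\mathbf E|Z|=\varsigma^2$.

Take $N=\sqrt t$. Since $\zeta_t(x)-\zeta_0(x)=J_t(x-1)-J_t(x)$,
\[
J_t-\sqrt N\big(Y^N_1(H_n)-Y^N_0(H_n)\big)=\sum_{0\leq x\leq nN}a_xJ_t(x)=:X,\qquad 0\leq a_x\leq\frac1{nN}.
\]
The variable $X$ is a sum over the jumps of the process. Subtracting its compensator $\int_0^tb(\eta_s)ds$ leaves a martingale of variance at most $Ct/(nN)$. Under time reversal $X$ is odd and the compensator is even, so they are orthogonal. Hence $\EE[X^2]/N\leq C/n$. Letting $t\to\infty$ and then $n\to\infty$ concludes the proof. \qed

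\section{Decay of Correlations}

\noindent\textbf{Proof of Theorem \ref{t:beta}.}
For later use we allow a site $x_t\equiv r\pmod k$ with $x_t/t^{1/4}\to y$. Fix $\epsilon\in(0,1)$, and let
\[
n=\lceil\epsilon t^{1/4}\rceil,\qquad\psi_n=\mathcal M_n^2\psi,\qquad K_n(\alpha)=\frac1n\sum_{j=0}^{n-1}e^{ij\alpha}.
\]

We first replace $f$ by $\psi_n$. The spectral measure of $\psi-\psi_n$ is $|1-K_n^2|^2\sm_\psi\leq Cn^2\alpha^2\sm_\psi$. Lemma \ref{l:ensembles} and the hypothesis on $\sm_\psi$ give
\[
\|E_\ell[f-Ef]\|\leq C\ell^{-\beta/4},\qquad\|E_\ell[f-Ef-\psi_n]\|\leq C\ell^{-1/2}+Cn\ell^{-1/2-\beta/4}.
\]
Since $\beta<2$, the largest scale dominates in Theorem \ref{t:bg}, and
\[
\|P_{t/2}(f-Ef)\|\leq Ct^{-\beta/8},\qquad\|P_{t/2}(f-Ef-\psi_n)\|\leq(C\epsilon+o(1))t^{-\beta/8}.
\]
The semigroup is self-adjoint and commutes with $\tau$. So \eqref{e:shift} yields
\begin{equation}\label{e:reduce}
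\big|C_f(x_t,t)-\EE\big[\psi_n(\sigma_0)\,\psi_n(\theta^{r+kX}\sigma_0)\big]\big|\leq(C\epsilon+o(1))t^{-\beta/4},
\end{equation}
where the integer $X$ is defined by $h_t(x_t)=r+kX$.

Next we make $X$ independent of $\sigma_0$. By the law of large numbers for $h_t(x_t)-h_t(0)$, we have $(X-J_t)/t^{1/4}\to vy/k$ in probability. By Theorem \ref{t:current} and the conditional quantile coupling, there is on an enlarged space a Gaussian variable $Z$ of mean $vy/k$ and variance $\varsigma^2$, independent of $\sigma_0$, such that $X'=\lfloor t^{1/4}Z\rfloor$ satisfies $(X-X')/n\to0$ in probability.

We have $\|\psi_n\circ\theta^k-\psi_n\|\leq2\|\mathcal M_n\psi\|/n\leq Cn^{-1-\beta/2}$. So for $A\geq1$ and $\delta>0$, Schwarz inequality gives
\[
E\max_{|i|,|j|\leq An,\ |i-j|\leq\delta n}\big(\psi_n\circ\theta^{r+ki}-\psi_n\circ\theta^{r+kj}\big)^2\leq CA\delta\,n^{-\beta}.
\]
Therefore $n^{\beta/2}\big(\psi_n(\theta^{r+kX}\sigma_0)-\psi_n(\theta^{r+kX'}\sigma_0)\big)\to0$ in probability. Both shifted strings have law $\mu$, the first by stationarity and the second by independence. The functions $n^\beta\psi_n^2$ are uniformly integrable, by hypothesis and convexity. Hence the convergence holds in $L^2$, and we may replace $X$ by $X'$ in \eqref{e:reduce}.

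The expectation in \eqref{e:reduce} then becomes
\begin{equation}\label{e:spectral}
\int|K_n(\alpha)|^4\,\EE[e^{i\alpha X'}]\,\sm_r(d\alpha),
\end{equation}
where $\sm_r$ is the complex measure with $\int e^{ij\alpha}\sm_r(d\alpha)=\int\psi\cdot\psi\circ\theta^{r+kj}d\mu$. Take $x_t=0$, so that $\sm_0=\sm_\psi$, and substitute $\alpha=ut^{-1/4}$. Multiplied by $t^{\beta/4}$, the symmetric measure $\sm_\psi$ converges vaguely to $\frac12B\beta|u|^{\beta-1}du$. The bound $|K_n|\leq C/(\epsilon|u|)$ controls the tails. So $t^{\beta/4}$ times \eqref{e:spectral} tends to
\[
\frac{B\beta}2\int_{\mathbb R}\Big(\frac{\sin(\epsilon u/2)}{\epsilon u/2}\Big)^4e^{-\varsigma^2u^2/2}\,|u|^{\beta-1}\,du .
\]
Letting $\epsilon\to0$ gives the result. \qed

\medskip
For a single spin, the function $\Phi$ can be computed.

\begin{lemma}\label{l:spin}
Let $e=1_{\{a\}}-1/q$ and $f=e(\eta(0))$. Then $\Phi(\sigma)=\sum_j\lambda_j\,e(\sigma(j))$, where the $\lambda_j$ decay exponentially and
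\[
\sum_{j\equiv r\ (\mathrm{mod}\ k)}\lambda_j=v\,\delta_{r,0}-w(p),\qquad0\leq r<k .
\]
\end{lemma}

\begin{proof}
For $x$ in the $j$th block, $\eta(x)-\sigma(j)$ is a sum of nonzero entries of $\xi$ at distinct sites, which are determined by $\zeta$. Let $m(x)$ be their number. Averaging $e(b+c)$ over $c\in\A^*$ gives $e(b)/(1-q)$. So the expansion holds with
\[
\lambda_j=E\big[(1-q)^{-m(0)}\,1\{T_{j-1}<0\leq T_j\}\big],
\]
which decays exponentially. Note that $j\equiv T_j\pmod k$. The blocks to the right of the origin are independent copies of one random tree, of mean length $1/v$. By the ergodic theorem, the sum in the statement equals $vn_r$, where $n_r$ is the mean sum of $(1-q)^{-m(x)}$ over the sites of this tree whose distance to its last site is congruent to $r$.

Every tree has length $1$ modulo $k$. With $n=\sum_rn_r$, the definition of $W_a$ therefore gives
\[
n_r=(1-p)\delta_{r,0}+p\Big(n_r-\frac{\delta_{r,0}+n-n_r}{q-1}\Big).
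\]
Since $q-1-pq>0$, this reads $n_r=\delta_{r,0}-pn/(q-1-pq)$. Summing over $r$ determines $n$, and we find $n_r=\delta_{r,0}-p/(q-1+(k-q)p)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:random}.}
Under $\mu_*$ the string is a function of an irreducible aperiodic finite Markov chain. By Lemma \ref{l:ensembles}(c), the covariances of $\psi=\Phi-Ef$ decay exponentially and the $L^4$ norm of $\mathcal M_n\psi$ is $O(n^{-1/2})$. So $\sm_r$ has a continuous density, equal to $\kappa_r/(2\pi)$ at zero, and the hypotheses of Theorem \ref{t:beta} hold with $\beta=1$. From \eqref{e:reduce} and \eqref{e:spectral}, letting $t\to\infty$ and then $\epsilon\to0$,
\[
\lim_{t\to\infty}t^{1/4}C_f(x_t,t)=\frac{\kappa_r}{2\pi}\int_{\mathbb R}e^{iuvy/k-\varsigma^2u^2/2}\,du,
\]
which is the stated limit.

Let $f=1\{\eta(0)=a\}$ and suppose that $\kappa_0=0$. Then $n\mathcal M_n\psi$ and its shift by $\theta$ are $o(\sqrt n)$ in $L^2(\mu_*)$. By Lemma \ref{l:spin}, their difference is
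\[
v\sum_{j<n}\big(e(\sigma(kj))-e(\sigma(kj+1))\big)+O(1).
\]
The sum is a centered additive functional of the irreducible finite Markov chain formed by the words $\sigma(kj)\cdots\sigma(kj+k-1)$. Its asymptotic variance can vanish only if it sums to zero over every excursion from a given state. But for $b\neq a$ the state $ab^{k-1}$ can follow itself, and this excursion has sum one. Hence $\kappa_0>0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:periodic}.}
The function $1_{\mathcal O}=1\{\sigma\in\mathcal O\}$ is conserved, by \eqref{e:shift}, and is $\mathcal H_\ell$-measurable for every $\ell$. The covariance in the statement thus equals $\|P_{t/2}(1_{\mathcal O}(f-\phi))\|^2/\mu(\mathcal O)$. Let
\[
n=\lceil\epsilon\sqrt t\rceil,\qquad Z_n=\frac1{2n}\sum_{x\in\Lambda_n}\bar\zeta(x),\qquad F=1_{\mathcal O}(f-\phi-\phi'Z_n).
\]
Let $\phi_\pm$ be the averages of $\Phi_\pm$ over $\mathcal O$, so that $\phi_-+\phi_+=\phi'$. The spectral measures of $1_{\mathcal O}(\Phi-\phi)$ and $1_{\mathcal O}(\Phi_\pm-\phi_\pm)$ have finite supports which do not contain $0$. By Lemma \ref{l:ensembles},
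\[
\|E_\ell F\|\leq C\ell^{-1}+C\sum_{x=0,1}\|E_\ell[\bar\zeta(x)-Z_n]\|\leq C\ell^{-1}+C\ell^{-1/2}1\{\ell<n\}.
\]
Theorem \ref{t:bg} gives $\|P_{t/2}F\|\leq(C\sqrt\epsilon+o(1))t^{-1/4}$.

Take $N=\sqrt t$ and $G=(2\epsilon)^{-1}1_{(-\epsilon,\epsilon]}$. Then $\sqrt NZ_n-Y^N(G)\to0$ in $L^2(\nu)$. Approximate $G$ by Schwartz functions, and use Proposition \ref{p:field} and the independence of $\sigma$ and $\xi$, to get
\[
\sqrt t\,\|P_{t/2}(1_{\mathcal O}Z_n)\|^2\longrightarrow\mu(\mathcal O)\,\chi\,\langle G,e^{D\Delta}G\rangle .
\]
As $\epsilon\to0$ the last product tends to $(4\pi D)^{-1/2}$. The triangle inequality concludes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c:periodic}.}
By Lemma \ref{l:spin}, $\phi(p)=1/q+(1-kp)e_0-w(p)\sum_re_r$, which gives the formula for $\phi'$. Moreover
\[
w''(p)=-\frac{2q(q-1)(k-1)}{(q-1+(k-q)p)^3}<0 .
\]
So $\phi'$ is strictly monotone if $\sum_re_r\neq0$, and equals $-ke_0$ otherwise. \qed

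\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia, The motion of a tagged particle in the simple symmetric exclusion system on $\mathbb Z$, \emph{Ann. Probab.} 11 (1983), 362--373.

\bibitem{BD} M. Barma and D. Dhar, Slow relaxation in a model with many conservation laws: deposition and evaporation of trimers on a line, \emph{Phys. Rev. Lett.} 73 (1994), 2135; arXiv:cond-mat/9408031.

\bibitem{BGS} M. Barma, M. D. Grynberg and R. B. Stinchcombe, Jamming and kinetics of deposition-evaporation systems and associated quantum spin models, \emph{Phys. Rev. Lett.} 70 (1993), 1033.

\bibitem{CN} L. Caha and D. Nagaj, The pair-flip model: a very entangled translationally invariant spin chain, arXiv:1805.07168.

\bibitem{DB} D. Dhar and M. Barma, Conservation laws in stochastic deposition-evaporation models in one dimension, \emph{Pramana} 41 (1993), L193.

\bibitem{DS} P. Diaconis and M. Shahshahani, Time to reach stationarity in the Bernoulli--Laplace diffusion model, \emph{SIAM J. Math. Anal.} 18 (1987), 208--218.

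\bibitem{FWK} J. Feldmeier, W. Witczak-Krempa and M. Knap, Emergent tracer dynamics in constrained quantum systems, arXiv:2205.07901.

\bibitem{FGW} T. Funaki, C. Gu and H. Wang, Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process, arXiv:2404.12234.

\bibitem{GGM} A. Giunti, C. Gu and J.-C. Mourrat, Quantitative homogenization of interacting particle systems, \emph{Ann. Probab.} 50 (2022), 1885--1946.

\bibitem{G} P. Gon\c calves, Central limit theorem for a tagged particle in asymmetric simple exclusion, \emph{Stochastic Process. Appl.} 118 (2008), 474--502.

\bibitem{GJ} P. Gon\c calves and M. Jara, Scaling limits of additive functionals of interacting particle systems, \emph{Comm. Pure Appl. Math.} 66 (2013), 649--677.

\bibitem{GY} C. Gu and L. Yang, Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes, arXiv:2509.20797.

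\bibitem{HD} M. K. Hari Menon and D. Dhar, The irreducible string and an infinity of additional constants of motion in a deposition-evaporation model on a line, arXiv:cond-mat/9505036.

\bibitem{H} O. Hart, Exact Mazur bounds in the pair-flip model and beyond, arXiv:2308.00738.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Relaxation to equilibrium of conservative dynamics I: zero-range processes, \emph{Ann. Probab.} 27 (1999), 325--360.

\bibitem{JL} M. Jara and C. Landim, Nonequilibrium central limit theorem for a tagged particle in symmetric simple exclusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 567--577.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{Li} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

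\bibitem{LW} M. Luczak and P. Winkler, Building uniformly random subtrees, \emph{Random Structures Algorithms} 24 (2004), 420--443.

\bibitem{MaMa} J. Mairesse and F. Math\'eus, Random walks on free products of cyclic groups, \emph{J. London Math. Soc.} 75 (2007), 47--66.

\bibitem{MM} S. Moudgalya and O. I. Motrunich, Hilbert space fragmentation and commutant algebras, \emph{Phys. Rev. X} 12 (2022), 011050.

\bibitem{P} B. Pozsgay, Anomalous current fluctuations in the stochastic XNOR hopping model, arXiv:2608.10536.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups, \emph{J. Funct. Anal.} 185 (2001), 564--603.

\bibitem{RV} H. Rost and M. E. Vares, Hydrodynamics of a one-dimensional nearest neighbor model, \emph{Contemp. Math.} 41 (1985), 329--342.

\end{thebibliography}

\end{document}
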